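\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\AUC}{\mathsf{AUC}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\NRNG}{\mathsf{NRNG}}
\newcommand{\NMAJ}{\mathsf{NMAJ}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\nleqT}{\not\leq_{\mathrm{T}}}
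\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\equivSW}{\equiv_{\mathrm{sW}}}

\title{One Diagonal For Stashing And Parallelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka proved that the parallelization of the discontinuity problem is strongly Weihrauch
equivalent to the non-computability problem. We derive this theorem directly from Cantor's
diagonal argument, without the recursion theorem and without auxiliary problems.
The same diagonal yields his description of stashing by upper Turing cones and his theorem that
stashing and parallelization generate at most a pentagon of degrees. No retractions of completed
product spaces are needed for this. We also obtain the discontinuity problem as the stashing of
the omniscience principles by a short cycle of reductions that avoids Wadge games.
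Finally, we show that for all-or-unique choice on three or more points the last equivalence is not a
strong one. This corrects a published statement, and the argument also settles Brattka's question on
the non-majorization problem.
\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility compares mathematical problems by asking whether one of them can be solved
uniformly with a single use of the other (see \cite{BGP21} for a survey).
In \cite{Bra21} Brattka introduced stashing as a dual of parallelization, and he used the two operations
to connect several problems near the bottom of the Weihrauch lattice.
This article gives simpler proofs of his principal results. We first fix the terminology.

A {\em problem} is a multi-valued function $f:\In X\mto Y$ between represented spaces $(X,\delta_X)$ and
$(Y,\delta_Y)$ that admits a realizer. Reducibility only depends on the {\em realizer version}
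$\delta_Y^{-1}f\delta_X:\In\Baire\mto\Baire$, which sends a name of an instance to the set of all names of its
solutions. We identify $f$ with this version.

\begin{defi}[Weihrauch reducibility]
We write $f\leqSW g$ if there are computable $K,H:\In\Baire\to\Baire$ such that every $p\in\dom(f)$
satisfies $K(p)\in\dom(g)$ and $H(q)\in f(p)$ for all $q\in gK(p)$.
With $H\langle p,q\rangle$ in place of $H(q)$ we obtain $f\leqW g$.
If $K,H$ are merely continuous, we obtain $\leq_{\mathrm{sW}}^*$ and $\leq_{\mathrm{W}}^*$.
\end{defi}

We regard each $p\in\Baire$ as the sequence $\langle p_0,p_1,\dots\rangle$ of its {\em columns}
$p_n(k):=p\langle n,k\rangle$, and $p_{m,n}$ stands for $(p_m)_n$.
The finite or infinite sequence $p-1$ arises from $p$ by deleting all zeros and subtracting $1$ from the other digits.
We say that $p$ {\em lists} the numbers in $\range(p-1)$.

\begin{defi}[Three operations]
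\label{def:operations}
The {\em parallelization} $\Pi f=\widehat f$, the {\em stashing} $\Sigma f$ and the
{\em upper Turing cone version} $f^\DD$ of a problem $f$ are given by
\begin{align*}
\Pi f(p)&:=\{q\in\Baire:(\forall n)\;q_n\in f(p_n)\},\\
\Sigma f(p)&:=\{q\in\Baire:(\exists n)\;q_n-1\in f(p_n)\},\\
f^\DD(p)&:=\{q\in\Baire:(\exists r\leqT q)\;r\in f(p)\}.
\end{align*}
The instances of $\Pi f$ and $\Sigma f$ are those $p$ whose columns all lie in $\dom(f)$, and $\dom(f^\DD):=\dom(f)$.
\end{defi}

These are exactly the realizer versions of the problems defined in \cite{Bra21}.
There the outputs of $\Sigma f$ are sequences in the completion $\overline Y=Y\cup\{\bot\}$, in which
$q$ names $y\in Y$ if and only if $q-1$ names $y$ in $Y$. Hence nothing is lost by working with names.

Let $(\varphi_n^p)_{n\in\IN}$ be a standard numbering of the partial functions computable in $p$.
As in \cite{Bra21}, the universal function $\U:\In\Baire\to\Baire$ is given by
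$\U\langle ir,p\rangle:=\varphi_i^{\langle r,p\rangle}$ whenever this is total, where $ir$ is the digit $i$ followed by $r$.
Throughout, an undefined value counts as different from every point of $\Baire$.

\begin{defi}[Discontinuity and non-computability]
For $p\in\Baire$ let
\[\DIS(p):=\{q\in\Baire:q\neq\U(p)\},\qquad\NON(p):=\{q\in\Baire:q\nleqT p\}.\]
\end{defi}

The main theorem is the following \cite[Theorems~1.11 and 5.4]{Bra21}.

\begin{thm}[Parallelization of discontinuity]
\label{thm:NON}
$\NON\equivSW\widehat\DIS$.
\end{thm}

The only proof known to us is the original one. It replaces $\DIS$ by an auxiliary problem and asks this problem for
$q_n\neq\varphi_n^p$ for all $n$. To conclude $q\nleqT p$ one then needs a column whose position is also one of its
own G\"odel numbers, and this is supplied by the relativized recursion theorem.
We ask instead that $q_n$ differ from the {\em $n$--th column} of $\varphi_n^p$.
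Then $q\neq\varphi_n^p$ is immediate, and no self-reference is left.
The complete proof is in Section~\ref{sec:diagonal}.

The same diagonal proves the structural results \cite[Propositions~1.15, 2.2 and 3.2]{Bra21}.

\begin{thm}[Cones and pentagons]
\label{thm:pentagon}
For each of the four reducibilities, $\Sigma$ is an interior operator. Every problem $f$ satisfies:
\begin{enumerate}
\item $(\Pi f)^\DD\equivSW\Sigma\Pi f\equivSW\Pi\Sigma\Pi f$,
\item $\Pi\Sigma f\leqSW\Sigma\Pi f$,
\item $\Sigma\Pi\Sigma f\equivSW\Pi\Sigma f$.
\end{enumerate}
Repeated applications of $\Pi$ and $\Sigma$ to $f$ yield at most five degrees, and if there are five, they form a pentagon.
\end{thm}

The original proofs use three lemmas on completed product spaces and double sequences \cite[Lemmas~2.1, 3.1 and 4.1]{Bra21},
together with earlier results on completions. In Sections~\ref{sec:stashing} and \ref{sec:pentagon} we only
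need the diagonal and the possibility of padding an output with zeros.

The remaining theorem concerns the following problems. A natural number is named by any sequence that starts with it,
a subset of $\IN$ is named by its characteristic function, and $n=\{0,\dots,n-1\}$.

\begin{defi}[Omniscience and choice]
Let $X=\IN$ or $X=n\geq2$.
\begin{enumerate}
\item $\LPO(p)$ is $1$ if $p=000\dots$ and $0$ otherwise.
\item $\ACC_X$ and $\AUC_X$ ask for an element of $X$ that $p$ does not list.
An instance of $\ACC_X$ lists at most one number. An instance of $\AUC_X$ lists either nothing or all but exactly one of the elements of $X$.
We set $\LLPO:=\ACC_2$.
\item $\NRNG(p):=\{B\In\IN:B\neq\range(p-1)\}$.
\end{enumerate}
\end{defi}

\begin{thm}[Stashing down to discontinuity]
\label{thm:DIS}
The problems $\Sigma\LPO$, $\Sigma\ACC_\IN$, $\Sigma\ACC_n$ for $n\geq2$ (including $\Sigma\LLPO$), $\Sigma\AUC_2$ and $\NRNG$
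are strongly Weihrauch equivalent to $\DIS$.
For $n\geq3$ we have $\Sigma\AUC_n\equivW\DIS$, but $\Sigma\AUC_n\not\leqSW\DIS$.
\end{thm}

The equivalences are from \cite{Bra21}, where they are obtained through several auxiliary problems and the characterization
of $\DIS$ by Wadge games from \cite{Bra23}. We prove them directly in Section~\ref{sec:DIS}.
The last assertion corrects \cite[Theorem~1.12]{Bra21}, which states a strong equivalence for $\Sigma\AUC_n$ for all $n\geq2$.
The corresponding result in the body of that article \cite[Corollary~7.9]{Bra21} only claims $\equivW$ and is correct.

The individual techniques have precedents. Our diagonal is the Baire space form of the classical argument that diagonally
non-computable functions are not computable; compare $\widehat{\ACC_X}\equivSW\DNC_X$ in \cite{HK14} and \cite[Theorem~5.2]{BHK17}.
Brattka himself diagonalizes along columns when he treats hyperimmunity \cite[Proposition~6.3]{Bra21},
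and the easy direction of Theorem~\ref{thm:NON} is essentially his.
Padding is the idea behind completions \cite{Dzh19,BG20}. Running all programs side by side, and reading a stash as a Turing oracle,
both occur in \cite[Proposition~4.2]{Bra21}.
Two steps in Section~\ref{sec:DIS}, namely returning a name as a solution of $\DIS$ and embedding Baire space into the enumerable sets,
are used by Pauly and Sold\`a \cite[Section~4.1]{PS24} for their inequality problems; the first also occurs in \cite{Bra23}.
Our contribution is to arrange these ideas so that the heavier tools drop out. None of the cited results is used in our proofs.

\section{Non-Computability by Diagonalization}
\label{sec:diagonal}

In this section we prove Theorem~\ref{thm:NON}. All we need to know about $\U$ is that it is computable and universal:
\begin{itemize}
\item[(U)] For every computable $F:\In\Baire\to\Baire$ there is a total computable $K$ with $\U K(p)=F(p)$ for all $p\in\dom(F)$.
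\end{itemize}
Indeed, take $K(p):=\langle i000\dots,p\rangle$, where the program $i$ applies $F$ to the second half of its oracle.

Define $\Delta_n:\In\Baire\to\Baire$ by
\[\Delta_n(p)(k):=\varphi_n^p\langle n,k\rangle,\]
provided that these values exist for all $k$. The sequence $(\Delta_n)_n$ is {\em computable}, by which we mean that
$np\mapsto\Delta_n(p)$ is computable.

\begin{lem}[Diagonal]
\label{lem:diagonal}
If $q\leqT p$, then $q_n=\Delta_n(p)$ for some $n$.
\end{lem}
\begin{proof}
Take $n$ with $q=\varphi_n^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NON}]
We first show $\NON\leqSW\widehat\DIS$. By (U), applied to $np\mapsto\Delta_n(p)$, there is a total computable $K$ with
$\U(K(p)_n)=\Delta_n(p)$ whenever the right-hand side is defined.
Every $q\in\widehat\DIS(K(p))$ satisfies $q_n\neq\Delta_n(p)$ for all $n$. Hence $q\in\NON(p)$ by Lemma~\ref{lem:diagonal}.

For $\widehat\DIS\leqSW\NON$, let $q\in\NON(p)$. Each $\U(p_n)$ is undefined or computable from $p$, so it differs from $q$.
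Hence $\langle q,q,\dots\rangle\in\widehat\DIS(p)$.
\end{proof}

\section{Stashing by Padding}
\label{sec:stashing}

The goal of this section is the first assertion of Theorem~\ref{thm:pentagon}.
The next lemma shows that a stash can be assembled from partial computations.

\begin{lem}[Padding]
\label{lem:padding}
For every computable sequence of functions $F_n:\In\Baire\to\Baire$ there is a total computable $P$ with
$P(q)_n-1=F_n(q)$ for all $n$ and all $q\in\dom(F_n)$.
\end{lem}
\begin{proof}
To write column $n$, simulate the computation of $F_n(q)$. Write $a+1$ for a step that outputs the digit $a$,
and write $0$ for a step without output.
\end{proof}

So in a reduction of $\Sigma f$ it suffices to give a computable sequence of partial outer functions $F_n$ such that,
for every instance $p$ and every answer $q$, {\em some} $F_n(q)$ lies in $f(p_n)$.
For $\leqW$ the same holds with $F_n\langle p,q\rangle$.

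\begin{prop}[Interior operator]
\label{prop:interior}
Let $\leq$ be any of the four reducibilities. Then for all problems $f,g$:
\begin{enumerate}
\item $\Sigma f\leq f$,
\item $f\leq g$ implies $\Sigma f\leq\Sigma g$,
\item $\Sigma f\leq\Sigma\Sigma f$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $p$, submit $p_0$ to $f$ and use $F_n(q):=q$.

(2) Let $f\leqSW g$ via $K,H$. Given $p$, submit $\langle K(p_0),K(p_1),\dots\rangle$ to $\Sigma g$ and use $F_n(q):=H(q_n-1)$.
For some $n$ we have $q_n-1\in gK(p_n)$, and then $F_n(q)\in f(p_n)$.
For $\leqW$ use $F_n\langle p,q\rangle:=H\langle p_n,q_n-1\rangle$.
Continuous $K,H$ are computable relative to some oracle, and the argument relativizes.

(3) Given $p$, submit the $p'$ with $p'_{m,k}:=p_{\langle m,k\rangle}$ to $\Sigma\Sigma f$ and use $F_{\langle m,k\rangle}(q):=(q_m-1)_k-1$.
By definition, $q\in\Sigma\Sigma f(p')$ means that $F_{\langle m,k\rangle}(q)\in f(p_{\langle m,k\rangle})$ for some $m,k$.

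The reductions in (1) and (3) are strong and computable, so they serve for all four reducibilities.
\end{proof}

Dually, $\Pi$ is a closure operator \cite[Proposition~4.2]{BG11}. We have $f\leqSW\Pi f$ by repeating the instance,
$\Pi$ is monotone by applying a reduction in each column, and $\Pi\Pi f\leqSW\Pi f$ by renumbering the columns.

\section{Turing Cones and Pentagons}
\label{sec:pentagon}

We now pad the diagonal. By Lemma~\ref{lem:padding} there is a total computable $S$ with $S(q)_n-1=\Delta_n(q)$
whenever the right-hand side is defined. The point is that $S(q)$ depends neither on a problem nor on an instance.

\begin{lem}[Universal stash]
\label{lem:stash}
Let $g$ be a problem. If $q$ computes some $r\in\Pi g(p)$, then $S(q)\in\Sigma g(p)$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:diagonal} gives an $n$ with $S(q)_n-1=\Delta_n(q)=r_n\in g(p_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pentagon}]
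The first assertion is Proposition~\ref{prop:interior}.

(1) We establish the cycle
\[(\Pi f)^\DD\leqSW\Sigma\Pi f\leqSW\Pi\Sigma\Pi f\leqSW(\Pi f)^\DD.\]
For the first reduction, any $q\in\Sigma\Pi f\langle p,p,\dots\rangle$ has a column with $q_n-1\in\Pi f(p)$.
Since $q_n-1\leqT q$, the point $q$ itself lies in $(\Pi f)^\DD(p)$.
The second reduction holds because $\Pi$ is a closure operator.
For the third, let $p$ be an instance of $\Pi\Sigma\Pi f$. Arrange the $f$--instances $p_{m,n,k}$ in one sequence and submit it to $(\Pi f)^\DD$.
Any answer $q$ computes an $r$ with $r_{m,n,k}\in f(p_{m,n,k})$ for all $m,n,k$.
For each $m$ it therefore computes $r_m\in\Pi\Pi f(p_m)$, and Lemma~\ref{lem:stash} with $g=\Pi f$ gives $S(q)\in\Sigma\Pi f(p_m)$.
Thus $\langle S(q),S(q),\dots\rangle\in\Pi\Sigma\Pi f(p)$.

(2) Monotonicity and (1) give $\Pi\Sigma f\leqSW\Pi\Sigma\Pi f\equivSW\Sigma\Pi f$.

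(3) Proposition~\ref{prop:interior} and (2), applied to $\Sigma f$, give
\[\Sigma\Pi\Sigma f\leqSW\Pi\Sigma f\leqSW\Pi\Sigma\Sigma f\leqSW\Sigma\Pi\Sigma f.\]

Now let $\leq$ be any of the four reducibilities. By (1), (3) and idempotence, the degrees of the problems in the two chains
\[\Sigma f\leq f\leq\Pi f\qquad\text{and}\qquad\Sigma f\leq\Pi\Sigma f\leq\Sigma\Pi f\leq\Pi f\]
form a set that is closed under $\Pi$ and $\Sigma$.
If $f\leq\Sigma\Pi f$, then $\Pi f\leq\Sigma\Pi f$ by (1). If $\Pi\Sigma f\leq f$, then $\Pi\Sigma f\leq\Sigma f$ by (3).
So if the five degrees are distinct, $f$ is incomparable with both $\Pi\Sigma f$ and $\Sigma\Pi f$, and the two chains form a pentagon.
\end{proof}

\section{The Discontinuity Problem as a Stashing}
\label{sec:DIS}

It remains to prove Theorem~\ref{thm:DIS}. Its equivalences rest on three direct reductions.

\begin{prop}[Lower and upper bound]
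\label{prop:bounds}
$\DIS\leqSW\Sigma\ACC_\IN$ and $\Sigma\LPO\leqSW\NRNG\leqSW\DIS$.
\end{prop}
\begin{proof}
Given an instance $p$ of $\DIS$, let $K(p)_n$ simulate the computation of $\U(p)$ and list the first digit of $\U(p)_n-1$, if this digit is ever found,
and nothing else. Then $K$ is computable and each $K(p)_n$ is an instance of $\ACC_\IN$.
If $q\in\Sigma\ACC_\IN(K(p))$, then some $q_n-1$ starts with a number that $K(p)_n$ does not list.
Hence $q\neq\U(p)$, that is, $q\in\DIS(p)$.

Given an instance $p$ of $\Sigma\LPO$, list the set $A:=\{n:p_n\neq000\dots\}$ and submit this list to $\NRNG$.
Any $B\neq A$ satisfies $\chi_B(n)=1-\chi_A(n)=\LPO(p_n)$ for some $n$.
So we can let $F_n$ in Lemma~\ref{lem:padding} compute a name of the number $\chi_B(n)$.

Given an instance $p$ of $\NRNG$, let $F(p)(k)$ be the first $m$ for which $p$ lists $\langle k,m\rangle$, and take $K$ for $F$ according to (U).
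If $p$ lists exactly $\graph(q):=\{\langle k,q(k)\rangle:k\in\IN\}$, then $q=F(p)=\U K(p)$.
Hence $q\in\DIS(K(p))$ implies $\graph(q)\in\NRNG(p)$, and the characteristic function of $\graph(q)$ is uniformly computable from $q$.
\end{proof}

The negative part uses only that an instance of $\DIS$ excludes at most one point.

\begin{prop}[Obstruction to strong reductions]
\label{prop:obstruction}
Suppose that for all $r,s\in\Baire$ the problem $f$ has an instance $p$ with $r,s\notin f(p)$.
Then $\Sigma f\not\leq_{\mathrm{sW}}^*\DIS$.
\end{prop}
\begin{proof}
Assume that $K,H$ witness a reduction, and fix $q\neq q'$ in $\Baire$.
For each $n$ choose $p_n\in\dom(f)$ such that neither $H(q)_n-1$ nor $H(q')_n-1$ lies in $f(p_n)$.
(For an undefined or finite value there is nothing to arrange.)
Then neither $H(q)$ nor $H(q')$ lies in $\Sigma f(p)$. But one of $q,q'$ lies in $\DIS(K(p))$, a contradiction.
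\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DIS}]
For $n\geq2$ we have the elementary reductions
\[\ACC_\IN\leqSW\ACC_n\leqSW\LPO,\qquad\ACC_\IN\leqSW\AUC_n\leqW\LPO,\]
and $\AUC_2\leqSW\LPO$. We check them in turn.
A solution for $\ACC_n$ is also a solution for $\ACC_\IN$ on the same list.
To reduce $\ACC_\IN$ to $\AUC_n$, wait until some $k<n$ is listed, and then list all numbers below $n$ except $(k+1)\bmod n$.
For $\ACC_n$ and $\AUC_2$, ask $\LPO$ whether $0$ is listed, and answer $1$ if so and $0$ if not.
For $\AUC_n$, ask $\LPO$ whether anything is listed. If not, answer $0$; otherwise read the instance until only one candidate remains.

Since $\Sigma$ is monotone, Proposition~\ref{prop:bounds} now yields all the claimed equivalences.
For $n\geq3$ and any $r,s$ there is an instance of $\AUC_n$ whose unique solution differs from $r(0)$ and $s(0)$.
Hence $\Sigma\AUC_n\not\leqSW\DIS$ by Proposition~\ref{prop:obstruction}.
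\end{proof}

The {\em non-majorization problem} $\NMAJ$ takes $ip$ to the set of all $q$ such that, for some $k$, the value $\varphi_i^p(k)$ is undefined or less than $q(k)$.
Brattka showed $\Sigma\NMAJ\equivW\DIS$ and asked whether the equivalence is strong \cite[Question~6.4]{Bra21}. It is not.

\begin{cor}[Non-majorization]
$\Sigma\NMAJ\not\leqSW\DIS$.
\end{cor}
\begin{proof}
Given $r,s$, choose $i,p$ with $\varphi_i^p=\max(r,s)$ pointwise, and apply Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Conclusions}

Every sequence computable from $p$ agrees with the diagonal $(\Delta_n(p))_n$ in some column.
Avoiding the diagonal therefore produces a point that is not computable from $p$, which gives Theorem~\ref{thm:NON}.
Padding the diagonal stashes a column of every point that is computable from $p$, which gives Theorem~\ref{thm:pentagon}.
We have not revisited the separations in \cite{Bra21} that show particular pentagons to have five distinct vertices,
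nor the results there on hyperimmunity and limit avoidance.

\end{document}
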